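\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathbb{C}^{*}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ginv}{\Gamma^{\Cs}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{Localization for Finite W-algebras via Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

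\begin{abstract}
We give a short proof of the localization theorem of Dodd and Kremnizer
\cite{DK} for finite W-algebras. Hamiltonian reduction is applied only to
vector bundles on the flag variety. Neither Skryabin's equivalence nor any
other intermediate equivalence of categories is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple Lie algebra $\g$, with flag variety $X$. For a regular
anti-dominant weight $\lambda$, Beilinson and Bernstein \cite{BB} identified the
$\g$-modules of central character $\lambda$ with the modules over a sheaf
$\cD_\lambda$ of twisted differential operators on $X$. In the language of
Kashiwara and Rouquier \cite{KR}, these are the $\Cs$-equivariant modules over a
quantization $D_h(\lambda)$ of $T^*X$, the Springer resolution of the nilpotent
cone.

A nilpotent element $e\in\g$ determines a transverse slice $S_e$ in the
nilpotent cone, which is quantized by the central quotients $U(\g,e)_\lambda$ of
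the finite W-algebra. The preimage $\tilde S_e\subset T^*X$ of the slice is a
Hamiltonian reduction of $T^*X$ by a unipotent group $M$, and reducing
$D_h(\lambda)$ gives a quantization $D_h(\lambda,\chi)$ of $\tilde S_e$. Dodd and
Kremnizer \cite{DK} proved that, for $\lambda$ as above, invariant global
sections give an equivalence
\[
\Mod^{\Cs,coh}(D_h(\lambda,\chi))\xrightarrow{\ \sim\ }\Mod^{f.g.}(U(\g,e)_\lambda),
\]
and likewise for quasi-coherent modules.

The purpose of this paper is to prove their theorem (Theorem \ref{thm:main}
below) more simply. The construction of $D_h(\lambda,\chi)$ applies unchanged to
any $M$-equivariant vector bundle $E$ on $X$, and produces a locally free right
module $R(E)$. A left module $N$ can therefore be twisted by $E$ without leaving
$\tilde S_e$: we put $N_E=R(E)\otimes N$. Equivariant maps between the modules
$E\otimes\cD_\lambda$ induce maps between these twists. So the two splittings
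found by Beilinson and Bernstein on $X$ give splittings on $\tilde S_e$, and
Serre's theorem on ample bundles does the rest. We never have to describe the
image of a reduction functor, or to know that it is fully faithful or respects
tensor products.

There are two proofs in \cite{DK}. The first composes Skryabin's equivalence, an
equivariant microlocal form of \cite{BB}, and an equivalence between modules
over a Hamiltonian reduction and twisted equivariant modules upstairs. That last
equivalence rests on a formal Darboux theorem and an Ext-vanishing theorem. The
second proof is the closest to ours. It also runs the argument of \cite{BB} on
$\tilde S_e$, but it builds its twisting functors out of the same reduction
equivalence, applied on both $T^*G$ and $T^*X$. Ginzburg \cite{G} proved a
version of the theorem for directed algebras, using the equivalences of
Beilinson--Bernstein and Skryabin together with Harish-Chandra bimodules; see
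\cite{BPW} for the relation between directed algebras and sheaves. Losev
\cite{L} showed that localization passes from a symplectic resolution to its
slices, which also derives the theorem from \cite{BB}. We use none of these
results, and from \cite{DK} we take only definitions. The case $e=0$ of our
argument proves the microlocal Beilinson--Bernstein theorem itself.

Several ideas below are borrowed, although we include their proofs. Lemma
\ref{lem:split} is the key lemma of \cite{BB}. The passage from splittings to
localization, and Lemma \ref{lem:def}, follow Kashiwara and Rouquier
\cite[Theorems 2.9, 2.10, Lemma 2.12]{KR}. Lifting invariants by means of the de
Rham cohomology of $M$ is the method of Gan and Ginzburg \cite[\S5]{GG}. The
modules $R(E)$ are sheaf analogues of the translation bimodules of \cite{G,Go};
compare also \cite[Proposition 2.8(iii)]{KR}. Our contribution is to observe
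that their exactness and local freeness, both visible modulo $h$, are all that
the theorem requires.

\section{W-algebras and Slodowy Varieties}

Let $G$ be the simply connected group with Lie algebra $\g$. Complete the
nilpotent element $e$ to an $\mathfrak{sl}_2$-triple $(e,e_0,f)$. Let
$\gamma:\Cs\to G$ be the cocharacter defined by $e_0$, and
$\g=\bigoplus\g(i)$ its weight decomposition. The Killing form turns $e$ into a
functional $\chi\in\g^*$, which vanishes on $\g(i)$ for $i\ne-2$. Choose a
subspace $l\subset\g(-1)$ that is Lagrangian for the form $\chi([x,y])$, and put
\[
\m=l\oplus\bigoplus_{i\le-2}\g(i),\qquad \m_\chi=\{m-\chi(m):m\in\m\}.
\]
Then $\chi([\m,\m])=0$, and $\m$ is the Lie algebra of a unipotent subgroup
$M\subset G$.

Fix a Borel subgroup $B$, whose roots we call positive, with Cartan subalgebra
$\mathfrak h$, Weyl group $W$ and half-sum of positive roots $\rho$. Let
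$\mathfrak Z$ be the center of $U(\g)$. For $\lambda\in\mathfrak h^*$ let
$\theta_\lambda:\mathfrak Z\to\C$ be the central character of the Verma module
of highest weight $\lambda-\rho$. By Harish-Chandra's theorem,
$\theta_\lambda=\theta_{\lambda'}$ if and only if $\lambda'\in W\lambda$.

\begin{defn}
The finite W-algebra is $U(\g,e)=(U(\g)/U(\g)\m_\chi)^{\ad\m}$, with the product
computed on representatives. We write $U(\g,e)_\lambda$ for its quotient by the
ideal generated by the image of $\ker\theta_\lambda$.
\end{defn}

Let $X=G/B$, let $\pi:T^*X\to X$ be the projection, and let $\mu:T^*X\to\g^*$ be
the moment map. The group $G\times\Cs$ acts on $T^*X$ and on $\g^*$, the second
factor by the dilations for which linear functions have weight $2$. Restricting
along $s\mapsto(\gamma(s),s)$ gives the \emph{Kazhdan action} of $\Cs$, under
which $\g(i)\subset\C[\g^*]$ has weight $i+2$. Giving $\g(i)$ degree $i+2$ also
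defines the Kazhdan filtration $K_\bullet U(\g)$, with $\gr U(\g)=\C[\g^*]$. The
induced filtration on $U(\g,e)$ vanishes in negative degrees.

The Slodowy slice $S\subset\g^*$ is the affine space corresponding to
$e+\ker\ad f$. It is stable under the Kazhdan action, and $\C[S]$ has no
negative weights. Let $S_e\subset S$ be the subscheme cut out by the homogeneous
$G$-invariants of positive degree, and define the schemes
\[
Z=\tilde S_e=\mu^{-1}(S),\qquad Y=\mu^{-1}(\chi+\m^\perp).
\]
We shall use the following standard facts.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item \cite[Lemma 2.1]{GG} The action map $M\times S\to\chi+\m^\perp$ is an
isomorphism.
\item \cite{Pr}, \cite[Theorem 4.1]{GG} Restriction of Kazhdan symbols to $S$ is
an isomorphism $\gr U(\g,e)\to\C[S]$.
\item \cite[Theorem 5.1]{Pr}, \cite[\S\S1.2, 2.1]{G} The scheme $S_e$ is a normal
variety, and $Z\to S_e$ is a projective resolution of singularities. In
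particular $\Gamma(Z,\cO_Z)=\C[S_e]$.
\end{enumerate}
\end{thm}

By (1), the action map $M\times Z\to Y$ is an isomorphism. Let $p:Y\to Z$ be the
resulting projection, which commutes with the Kazhdan action. Since $M$ acts
freely on $Y$, its moment map $T^*X\to\m^*$ is a submersion along $Y$. Thus $Y$
is smooth, and a basis of $\m_\chi$ pulls back to a regular sequence defining it.

\section{Deformations and Differential Operators}

The deformation parameter $h$ has Kazhdan weight $2$. As in \cite{DK} we adjoin
its square root, and we write $t=h^{1/2}$. The words \emph{torsion-free} and
\emph{complete} always refer to $t$, and complete includes separated.

\begin{lem}\label{lem:lift}
Let $C$ be a complex of complete torsion-free $\C[[t]]$-modules. If
$H^i(C/tC)=0$, then $H^i(C)=0$ and $H^{i-1}(C)/tH^{i-1}(C)=H^{i-1}(C/tC)$.
\end{lem}

\begin{proof}
A cocycle $c\in C^i$ can be written $c=db_0+tc_1$, and $c_1$ is again a cocycle.
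Iterating, we get $c=d(\sum t^nb_n)$. The second assertion now follows from the
long exact sequence of $0\to C\xrightarrow{t}C\to C/tC\to0$.
\end{proof}

\begin{defn}
Let $\cF$ be a torsion-free sheaf of $\C[[t]]$-modules on a variety, such that
$\bar\cF=\cF/t\cF$ is identified with a coherent sheaf. We call $\cF$ a
\emph{deformation} of $\bar\cF$ if $\cF=\varprojlim\cF/t^n\cF$. This is a local
condition. A \emph{quantization} is a sheaf of $\C[[t]]$-algebras which is a
deformation of the structure sheaf, compatibly with products.
\end{defn}

\begin{lem}\label{lem:def}
Let $\cF$ be a deformation and $U$ an open set.
\begin{enumerate}
\item The module $\cF(U)$ is complete, and $\cF(U)/t^n\cF(U)$ embeds in
$(\cF/t^n\cF)(U)$.
\item If $H^i(U,\bar\cF)=0$ for all $i>0$, then $H^i(U,\cF)=0$ for all $i>0$,
and $\cF(U)/t\cF(U)=\bar\cF(U)$.
\end{enumerate}
Conversely, a torsion-free sheaf $\cF$ with $\bar\cF$ coherent is a deformation
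if, for every affine $U$, the module $\cF(U)$ is complete and maps onto
$\bar\cF(U)$.
\end{lem}

\begin{proof}
The embeddings in (1) exist because $\cF$ is torsion-free, and their inverse
limit shows that $\cF(U)$ is complete. In (2), the maps
$(\cF/t^{n+1}\cF)(U)\to(\cF/t^n\cF)(U)$ are onto because $H^1(U,\bar\cF)=0$, so
$\cF(U)\to\bar\cF(U)$ is onto. This holds in particular on affine open sets.
Hence the \v Cech complex of $\cF$ for a finite affine cover of $U$ reduces
modulo $t$ to that of $\bar\cF$, and it is exact in positive degrees by Lemma
\ref{lem:lift}. Taking $U$ affine first, Cartan's criterion shows that $\cF$ is
acyclic on affine open sets. So these \v Cech complexes compute cohomology, which
proves (2). For the converse, induction on $n$ shows that the embeddings in (1)
are onto for affine $U$, and we pass to the limit.
\end{proof}

A quantization $\cA(0)$ of a smooth variety is a noetherian sheaf of rings, and
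its coherent modules are complete \cite[Theorem 1.2.5]{KS}. Put
$\cA=\cA(0)[t^{-1}]$. An $\cA$-module $N$ is called \emph{coherent} if it has a
\emph{lattice}, that is, a coherent $\cA(0)$-submodule $N(0)$ with
$N=N(0)[t^{-1}]$. A lattice is a deformation of the coherent sheaf
$\bar N=N(0)/tN(0)$. Our spaces are noetherian, so cohomology commutes with
inverting $t$.

We now recall the quantizations of $T^*X$. For an integral weight $\nu$ put
$\cO(\nu)=G\times_B\C_\nu$, so that $\cO(-\rho)$ is ample. For
$\lambda\in\mathfrak h^*$ let $\cD_\lambda$ be the usual $G$-equivariant sheaf
of twisted differential operators on $X$, normalized so that it acts on
$\cO(\lambda+\rho)$ when $\lambda$ is integral (see \cite{M}). The natural map
$U(\g)\to\Gamma(X,\cD_\lambda)$ restricts to $\theta_\lambda$ on $\mathfrak Z$,
and $\cO(\nu)\otimes\cD_\lambda\otimes\cO(-\nu)=\cD_{\lambda+\nu}$, compatibly
with the maps from $U(\g)$.

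Complete the Rees algebra of $\cD_\lambda$ with respect to $h$, localize it over
$T^*X$, and adjoin $t$. The result is the quantization $\cD(0)=D_h(\lambda)(0)$
of \cite[\S6]{DK}. Put $\cD=\cD(0)[t^{-1}]$. By construction there is an algebra
map $\pi^{-1}\cD_\lambda\to\cD$, under which an operator $d$ of order at most
$k$ satisfies $h^kd\in\cD(0)$, and $h^kd$ reduces modulo $t$ to the symbol of
$d$. In particular $\pi^{-1}\cO_X$ maps to $\cD(0)$, and for $x\in\g$ the section
$hx$ of $\cD(0)$ reduces to $\mu^*x$.

The group $G\times\Cs$ acts on $\cD(0)$, algebraically modulo each $t^n$, lifting
its action on $T^*X$. The derivative of the $G$-action is $x\mapsto\ad x$. The
second factor fixes $\cD_\lambda$ and gives $t$ weight $1$. From now on, $\Cs$
acts by the Kazhdan action.

\section{Equivariance}

In this section $\cA(0)$ is any quantization of $Z$ to which the Kazhdan action
lifts, algebraically modulo each $t^n$, with $t$ of weight $1$.

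\begin{defn}
A coherent $\cA$-module $N$ is \emph{equivariant} if it has a compatible action
of $\Cs$ and a stable lattice $N(0)$ such that the action on each
$N(0)/t^nN(0)$ is algebraic. These modules and their equivariant maps form an
abelian category $\Mod^{\Cs,coh}(\cA)$. As in \cite{DK}, the category
$\Mod^{\Cs,qc}(\cA)$ of quasi-coherent modules is its ind-category. We write
$\Ginv(N)=\Gamma(Z,N)^{\Cs}$.
\end{defn}

Algebraicity implies that $\Gamma(Z,N(0)/t^nN(0))$ is the direct sum of its
weight spaces. Also, since $Z$ is projective over $S$, the space
$\Gamma(Z,\bar N)$ is a finitely generated graded $\C[S]$-module.

\begin{lem}\label{lem:inv}
The functor $\Ginv$ on $\Mod^{\Cs,coh}(\cA)$ is a direct summand of $\Gamma$.
Given $N$ and $N(0)$, put $P=\Gamma(Z,N(0))$. The subspaces
$F_d=\Ginv(N)\cap t^{-d}P$ form an exhaustive filtration that vanishes for
$d\ll0$, and multiplication by $t^d$ in degree $d$ gives
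\[
\gr\Ginv(N)\cong P/tP\subset\Gamma(Z,\bar N).
\]
In particular, $\Ginv(N)=0$ only if $\Gamma(Z,N)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:def}(1), we have $P=\varprojlim P/t^nP$, and each $P/t^nP$ is
the sum of its weight spaces. In the limit we obtain projections $\pr_d$ of $P$
onto its subspaces $P_d$ of weight $d$, with $\pr_{d+1}t=t\pr_d$. They extend to
$\Gamma(Z,N)=P[t^{-1}]$. They commute with morphisms, because a morphism carries
one lattice into $t^{-k}$ times the other for some $k$. So $\pr_0$ splits off
$\Ginv$.

We have $F_d=t^{-d}P_d$. The map $P_d\to(P/tP)_d$ is onto, as one sees by
applying $\pr_d$ to a lift, and its kernel is $tP_{d-1}$. This computes the
associated graded. The weights of $\Gamma(Z,\bar N)$ are bounded below, so for
$d\ll0$ we get $P_d=tP_{d-1}=t^2P_{d-2}=\cdots$, and hence $P_d=0$. Finally, if
$\Ginv(N)=0$ then $P=tP$, so $P=0$.
\end{proof}

\section{Hamiltonian Reduction for Vector Bundles}

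For $m\in\m$ put $y_m=hm-\chi(m)$, a global section of $\cD(0)$. Since $\chi$
vanishes on $[\m,\m]$, we have $[y_m,y_{m'}]=hy_{[m,m']}$. Let $\cI$ be the left
ideal generated by the $y_m$, and let $\cQ=\cD(0)/\cI$. This module is coherent,
hence complete, and $\cQ/t\cQ=\cO_Y$. We may therefore regard it as a sheaf on
$Y$.

\begin{lem}
The sheaf $\cQ$ is torsion-free, and so is a deformation of $\cO_Y$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_r$ correspond to a basis of $\m$, and suppose that
$tb=\sum a_iy_i$ in a stalk of $\cD(0)$ at a point of $Y$. Modulo $t$ the $y_i$
form a regular sequence, so $a_i=\sum_jc_{ij}y_j+ta_i'$ with $c_{ij}=-c_{ji}$.
Then
\[
tb=\sum_{i<j}c_{ij}[y_j,y_i]+t\sum_ia_i'y_i\in t\cI,
\]
and hence $b\in\cI$.
\end{proof}

The group $M$ acts on $\cQ$, with derivative $\ad(m)q=h^{-1}y_mq$. As $M$ is
connected, its invariants are the $\m$-invariants, namely the sections killed by
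all the $y_m$. These are the images of $1$ under the $\cD(0)$-linear
endomorphisms of $\cQ$. Hence
\[
\cA(0)=(p_*\cQ)^{\m}
\]
is a sheaf of algebras on $Z$, and $p^{-1}\cA(0)$ acts on $\cQ$ on the right,
commuting with $\cD(0)$ and $\m$. For $m\in\m\cap\g(i)$ the section $y_m$ has
weight $i+2$, so the Kazhdan action descends to $\cQ$ and to $\cA(0)$. From now
on $\cA=\cA(0)[t^{-1}]$ denotes this sheaf, which is the $D_h(\lambda,\chi)$ of
\cite{DK}.

\begin{defn}
Let $E$ be an $M$-equivariant vector bundle on $X$. Let $\m$ act diagonally on
$\cQ_E=\pi^{-1}E\otimes_{\pi^{-1}\cO_X}\cQ$. The \emph{reduction} of $E$ is the
right $\cA(0)$-module
\[
R(E)=(p_*\cQ_E)^{\m}.
\]
We write $E_Z$ for the restriction of $\pi^*E$ to $Z$.
\end{defn}

\begin{prop}\label{prop:R}
The sheaf $R(E)$ is a deformation of $E_Z$. In particular $\cA(0)=R(\cO_X)$ is a
quantization of $Z$. The functor $R$ is exact, and each $R(E)$ is locally free
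of finite rank over $\cA(0)$.
\end{prop}

\begin{proof}
Locally $\cQ_E$ is a finite sum of copies of $\cQ$, so it is a deformation of the
$M$-equivariant bundle $\pi^*E|_Y$ on $Y=M\times Z$. Let $U\subset Z$ be affine,
and put $P=\cQ_E(M\times U)$. By Lemma \ref{lem:def}, $P$ is complete and
\[
P/tP=\C[M]\otimes E_Z(U),
\]
with $\m$ acting on the first factor. The cochain complex
$\Lambda^\bullet\m^*\otimes\C[M]$ is the algebraic de Rham complex of the affine
space $M$. Thus $H^0(\m,P/tP)=E_Z(U)$ and $H^1(\m,P/tP)=0$. Lemma
\ref{lem:lift}, applied to $\Lambda^\bullet\m^*\otimes P$, gives
$P^\m/tP^\m=E_Z(U)$, naturally in $U$ and $E$. Moreover $R(E)(U)=P^\m$ is
complete, since it is closed in $P$ and $P^\m\cap t^nP=t^nP^\m$. By the last part
of Lemma \ref{lem:def}, $R(E)$ is a deformation of $E_Z$.

A complex of deformations that is exact modulo $t$, with $\cO_Z$-linear reduced
differentials, is itself exact: apply Lemma \ref{lem:lift} to its sections over
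affine open sets. This shows that $R$ is exact. It also shows that the map
$\cA(0)^n|_U\to R(E)|_U$ obtained by lifting a basis of $E_Z$ over an affine set
$U$ is an isomorphism.
\end{proof}

For a coherent $\cA$-module $N$ with lattice $N(0)$, define the twists
\[
N_E(0)=R(E)\otimes_{\cA(0)}N(0),\qquad N_E=R(E)\otimes_{\cA(0)}N=N_E(0)[t^{-1}].
\]
We regard them merely as sheaves of $\C[[t]]$-modules. Note that $N_{\cO_X}=N$.
For $G$-equivariant bundles $E$ and $E'$, write $E\prec E'$ if
$E\otimes_{\cO_X}\cD_\lambda$ is a direct summand of
$E'\otimes_{\cO_X}\cD_\lambda$ as a $G$-equivariant right $\cD_\lambda$-module.

\begin{lem}\label{lem:twist}
\begin{enumerate}
\item The sheaf $N_E(0)$ is a deformation of $E_Z\otimes\bar N$.
\item The functor $E\mapsto N_E$ on $M$-equivariant bundles is exact.
\item If $E\prec E'$, then $N_E$ is a direct summand of $N_{E'}$.
\end{enumerate}
\end{lem}

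\begin{proof}
Parts (1) and (2) are immediate from Proposition \ref{prop:R}, as $R(E)$ is
locally free. For (3), observe that
\[
\cQ_E[t^{-1}]=\pi^{-1}(E\otimes_{\cO_X}\cD_\lambda)\otimes_{\pi^{-1}\cD_\lambda}\cQ[t^{-1}].
\]
So $\cQ_E[t^{-1}]$ is a direct summand of $\cQ_{E'}[t^{-1}]$, compatibly with
$\m$ and with the right action of $p^{-1}\cA$. Now apply $p_*$, take
$\m$-invariants, and tensor with $N$.
\end{proof}

\section{Splitting and Vanishing}

A weight $\lambda\in\mathfrak h^*$ is \emph{anti-dominant} if
$\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for every positive root
$\alpha$. It is \emph{regular} if its stabilizer in $W$ is trivial. The heart of
the localization theorem is the following statement, which does not involve the
action of $\Cs$.

\begin{thm}\label{thm:vanish}
Let $\lambda$ be anti-dominant and let $N$ be a coherent $\cA$-module. Then
$H^i(Z,N)=0$ for $i>0$. If $\lambda$ is also regular and $N\neq0$, then
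$\Gamma(Z,N)\ne0$.
\end{thm}

To prove it we need the splittings of Beilinson and Bernstein. We use one
elementary property of an anti-dominant weight \cite[\S\S3.4--3.5]{Hu}: if
$w\lambda-\lambda$ lies in the root lattice, then it lies in the set $Q^+$ of
non-negative integral combinations of positive roots. Consequently
\begin{equation}\label{eq:min}
\lambda-w\lambda\in Q^+\quad\Longrightarrow\quad w\lambda=\lambda.
\end{equation}

\begin{lem}\label{lem:split}
Let $V$ be the finite-dimensional irreducible $G$-module of highest weight
$\eta$. If $\lambda$ is anti-dominant, then $\cO_X\prec V\otimes\cO(-\eta)$. If
$\lambda$ is also regular, then $\cO(-\eta)\prec V^*\otimes\cO_X$.
\end{lem}

\begin{proof}
For a $G$-equivariant bundle $E$, the rule
$x(a\otimes d)=xa\otimes d+a\otimes xd$ defines an action of $\g$ on
$E\otimes\cD_\lambda$. Through it, $\mathfrak Z$ acts by $G$-equivariant
endomorphisms of right $\cD_\lambda$-modules, naturally in $E$. For $E=\cO(\nu)$
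the action factors through $\cD_{\lambda+\nu}$, so $\mathfrak Z$ acts by
$\theta_{\lambda+\nu}$. In general, $E$ has a $G$-stable filtration with
quotients $\cO(\nu_j)$, where the $\nu_j$ are the weights of its fiber at $B$.
Thus $E\otimes\cD_\lambda$ is the direct sum of its generalized eigensheaves for
$\mathfrak Z$. If $\lambda+\nu_j$ is not $W$-conjugate to $\lambda+\nu_k$ for any
$k\neq j$, then the eigensheaf for $\theta_{\lambda+\nu_j}$ is isomorphic to
$\cO(\nu_j)\otimes\cD_\lambda$, and so $\cO(\nu_j)\prec E$.

Let $\nu$ run over the weights of $V$, among which $\eta$ has multiplicity one.
The fiber of $V\otimes\cO(-\eta)$ has weights $\nu-\eta$. If
$\lambda+\nu-\eta=w\lambda$, then $\lambda-w\lambda=\eta-\nu\in Q^+$, so
$\nu=\eta$ by \eqref{eq:min}. This proves the first claim. The fiber of
$V^*\otimes\cO_X$ has weights $-\nu$. If $\lambda-\eta=w(\lambda-\nu)$, then
$\lambda-w\lambda=\eta-w\nu\in Q^+$, so $w\lambda=\lambda$. For regular $\lambda$
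this forces $w=1$ and $\nu=\eta$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Choose a lattice $N(0)$. The variety $Z$ is closed in $S\times X$, and $S$ is
affine. By Serre's theorem we can choose $\eta=k\rho$, with $k\gg0$, so that for
$L=\cO(-\eta)$ the sheaf $L_Z\otimes\bar N$ is globally generated and has no
higher cohomology. Let $V$ be the irreducible module of highest weight $\eta$.

The sheaf $N_{V\otimes L}(0)$ is a deformation of $V\otimes L_Z\otimes\bar N$.
By Lemma \ref{lem:def}(2) it has no higher cohomology, and so neither has
$N_{V\otimes L}$. By Lemmas \ref{lem:split} and \ref{lem:twist}(3), $N$ is a
direct summand of $N_{V\otimes L}$. This proves the vanishing.

Now let $\lambda$ be regular and $N\ne0$, so that $\bar N\ne0$. Then
$L_Z\otimes\bar N$ has a nonzero section, which lifts to $N_L(0)$ by Lemma
\ref{lem:def}(2). Thus $\Gamma(Z,N_L)\ne0$. By Lemmas \ref{lem:split} and
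\ref{lem:twist}(3), $N_L$ is a direct summand of $N_{V^*\otimes\cO_X}$, so the
latter sheaf has a nonzero section too. Since $M$ is unipotent, $V^*$ is an
iterated extension of trivial $M$-modules. By Lemma \ref{lem:twist}(2),
$N_{V^*\otimes\cO_X}$ is therefore an iterated extension of copies of $N$. Hence
$\Gamma(Z,N)\neq0$.
\end{proof}

\section{Localization for W-algebras}

It remains to identify the invariant global sections of $\cA$ and to assemble
the pieces.

\begin{lem}\label{lem:global}
For every $\lambda$ there is an isomorphism of filtered algebras
$U(\g,e)_\lambda\cong\Ginv(\cA)$, with associated graded algebra $\C[S_e]$.
\end{lem}

\begin{proof}
Define an algebra map $\phi:U(\g)\to\Gamma(T^*X,\cD)^{\Cs}$ by
\[
\phi(x)=t^{-i}x=t^{-i-2}(hx),\qquad x\in\g(i).
\]
If $u\in K_dU(\g)$, then $t^d\phi(u)$ lies in $\cD(0)$, and it reduces modulo
$t$ to the pullback of the degree $d$ Kazhdan symbol of $u$. For
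$m\in\m\cap\g(i)$ we have $\phi(m-\chi(m))=t^{-i-2}y_m$, because $\chi(m)=0$
unless $i=-2$. Hence $\phi$ induces a filtered algebra map
$U(\g,e)\to\Ginv(\cA)$. The center $\mathfrak Z$ has weight $0$ for $\gamma$, so
$\phi$ restricts to $\theta_\lambda$ on it. The map therefore factors through
$U(\g,e)_\lambda$, which we give the quotient filtration.

By Theorem \ref{thm:facts}(2), $\gr U(\g,e)_\lambda$ is a quotient of $\C[S]$.
A homogeneous invariant of positive degree is the Kazhdan symbol of an element of
$\ker\theta_\lambda$, so it vanishes in this quotient. Using Lemma
\ref{lem:inv}, we obtain maps
\[
\C[S_e]\twoheadrightarrow\gr U(\g,e)_\lambda\longrightarrow\gr\Ginv(\cA)
\hookrightarrow\Gamma(Z,\cO_Z).
\]
Their composite is pullback along $\mu$, which is bijective by Theorem
\ref{thm:facts}(3). So all three maps are bijective. Both filtrations are
exhaustive and bounded below, and the lemma follows.
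\end{proof}

In particular $U(\g,e)_\lambda$ is noetherian, and $\Ginv$ has the left adjoint
$\Loc(A)=\cA\otimes_{U(\g,e)_\lambda}A$. We can now prove the theorem of Dodd
and Kremnizer \cite[Theorem 7.4]{DK}.

\begin{thm}\label{thm:main}
Let $e\in\g$ be nilpotent and let $\lambda\in\mathfrak h^*$ be regular and
anti-dominant. Then $\Ginv$ gives equivalences of categories
\begin{align*}
\Mod^{\Cs,coh}(D_h(\lambda,\chi))&\xrightarrow{\ \sim\ }\Mod^{f.g.}(U(\g,e)_\lambda),\\
\Mod^{\Cs,qc}(D_h(\lambda,\chi))&\xrightarrow{\ \sim\ }\Mod(U(\g,e)_\lambda),
\end{align*}
with inverse $\Loc$. If $\lambda$ is only assumed anti-dominant, then $\Ginv$ is
still exact and $\Ginv\circ\Loc\cong\mathrm{id}$.
\end{thm}

\begin{proof}
Let $N$ be coherent and equivariant. By Lemmas \ref{lem:inv} and
\ref{lem:global}, $\gr\Ginv(N)$ is a submodule of the finitely generated
$\C[S_e]$-module $\Gamma(Z,\bar N)$. The filtration is bounded below, so
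$\Ginv(N)$ is finitely generated. In the other direction, if $A$ is finitely
generated, then $\Loc(A)$ is the cokernel of an equivariant map
$\cA^a\to\cA^b$, and so is coherent and equivariant.

Let $\lambda$ be anti-dominant. By Theorem \ref{thm:vanish} the functor $\Gamma$
is exact, and hence so is its direct summand $\Ginv$. The unit
$A\to\Ginv\Loc(A)$ is an isomorphism for free modules of finite rank, by Lemma
\ref{lem:global}. Both sides are right exact in $A$, so it is an isomorphism for
every finitely generated $A$.

It follows that the counit $\Loc\Ginv(N)\to N$ becomes an isomorphism after
applying $\Ginv$. By exactness, $\Ginv$ kills its kernel and cokernel. If
$\lambda$ is regular, these vanish by Lemma \ref{lem:inv} and Theorem
\ref{thm:vanish}. This proves the coherent case.

Finally, the two larger categories are the ind-categories of the two smaller
ones. The functors $\Loc$ and $\Gamma$ commute with filtered colimits, the latter
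because $Z$ is noetherian, and so does the summand $\Ginv$. The quasi-coherent
case follows.
\end{proof}

\begin{rem}
The hypothesis in \cite{DK} reads ``anti-dominant'', and it has to be understood
as including regularity, just as in \cite{BB}. For example, take
$\g=\mathfrak{sl}_2$, $e=0$ and $\lambda=0$. Then $\cD_\lambda$ acts on
$\cO_{\mathbb P^1}(-1)$, and $\cO_{\mathbb P^1}(-1)((t))$, placed on the zero
section, is a nonzero equivariant coherent module without global sections. The
same example occurs with $e\neq0$ for $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$,
when $e$ is a nonzero nilpotent element of the first summand.
\end{rem}

\begin{thebibliography}{BPW}

\bibitem[BB]{BB} A. Beilinson and J. Bernstein, \emph{Localisation de
$\g$-modules}, C. R. Acad. Sci. Paris S\'er. I Math. 292 (1981), 15--18.

\bibitem[BPW]{BPW} T. Braden, N. Proudfoot and B. Webster, \emph{Quantizations
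of conical symplectic resolutions I: local and global structure}, Ast\'erisque
384 (2016), 1--73.

\bibitem[DK]{DK} C. Dodd and K. Kremnizer, \emph{A localization theorem for
finite W-algebras}, arXiv:0911.2210.

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy
slices}, Int. Math. Res. Not. 2002, no. 5, 243--255.

\bibitem[G]{G} V. Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy
slices}, Represent. Theory 13 (2009), 236--271.

\bibitem[Go]{Go} S. M. Goodwin, \emph{Translation for finite W-algebras},
arXiv:0908.2739.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Representations of Semisimple Lie
Algebras in the BGG Category $\cO$}, Graduate Studies in Mathematics 94, Amer.
Math. Soc., 2008.

\bibitem[KR]{KR} M. Kashiwara and R. Rouquier, \emph{Microlocalization of
rational Cherednik algebras}, Duke Math. J. 144 (2008), 525--573.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Deformation quantization
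modules}, Ast\'erisque 345 (2012).

\bibitem[L]{L} I. Losev, \emph{Localization theorems for quantized symplectic
resolutions}, arXiv:2103.11193.

\bibitem[M]{M} D. Mili\v ci\'c, \emph{Localization and Representation Theory of
Reductive Lie Groups}, lecture notes, University of Utah.

\bibitem[Pr]{Pr} A. Premet, \emph{Special transverse slices and their enveloping
algebras}, Adv. Math. 170 (2002), 1--55.

\end{thebibliography}

\end{document}
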